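# The Sample Complexity of Rényi Entropy Estimation, up to Absolute Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many samples are needed to estimate the Rényi entropy of order $\alpha$ of a distribution on $k$ symbols, to accuracy $\varepsilon$ and with failure probability $\delta$. The answer is an explicit formula. It is correct up to absolute constant factors, simultaneously for all $k\ge3$, $1\le\alpha\le\infty$, $\varepsilon<1/2$ and $\delta\le1/3$. Earlier matching bounds for noninteger orders fixed $\delta$ and either $\alpha$ or $\varepsilon$.

## 1. Introduction

For a distribution $p$ on $k$ symbols and $\alpha>1$, the Rényi entropy is $H_\alpha(p)=-\frac1{\alpha-1}\log\sum_ip_i^\alpha$. Its limits $H_1$ and $H_\infty$ are Shannon entropy and min-entropy. Let $S=S_\alpha(k,\varepsilon,\delta)$ be the least number of i.i.d. samples from which some, possibly randomized, estimator is within $\varepsilon$ of $H_\alpha(p)$ with probability at least $1-\delta$ for every $p$. Write
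$$K=k^{1-1/\alpha},\qquad \ell=\log(1/\delta).$$

### 1.1 Previous results

Acharya, Orlitsky, Suresh and Tyagi [AOST] showed that integer and noninteger orders behave differently. Each of the best known results restricts some parameter.

- **Fixed accuracy and confidence.** Adibi and Krysta [AK] determine $S_\alpha(k,\varepsilon,1/3)$ uniformly in $\alpha>1$, through the root of a scalar inequality. Their constants depend on $\varepsilon$, and they require $k\ge k_0(\varepsilon)$.
- **Fixed order and confidence.** For noninteger $\alpha>1$, Wang [W1] proves $S_\alpha(k,\varepsilon,1/3)=\Theta_\alpha\big(k/(\varepsilon^{1/\alpha}\log k)+K/\varepsilon^2\big)$. He also settles fixed orders below one, which we do not treat.
- **Integer orders.** Skórski [Sk] proves $S=\Theta\big(K\varepsilon^{-2}(\ell+\min\{\alpha\varepsilon,\log K\})\big)$ with absolute constants. Min-entropy at high confidence is treated in [W2].
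- **Shannon entropy.** At fixed confidence the rate is $k/(\varepsilon\log k)+\varepsilon^{-2}\log^2k$ [VV, JVHW, WY]. For general $\delta$, Hao and Orlitsky [HO] give the lower bound $k/(\varepsilon\log k)+\ell\varepsilon^{-2}\log^2k$, along with high-probability upper bounds.

### 1.2 The new result

Put
$$\beta=\alpha-1,\quad E=2\varepsilon\beta,\quad \eta=\min\{E,1\},\quad m=\lfloor\alpha\rfloor,\quad \gamma=\alpha-m,\quad\bar\gamma=1-\gamma,\quad h=\gamma\bar\gamma,$$
$$V=\frac K{\varepsilon^2}\Big(\ell\min\{\alpha/\beta,\log k\}^2+\min\{\alpha\varepsilon,\log k\}\Big).$$
For integer $\alpha$ put $A=B=0$. For noninteger $\alpha$ put
$$z=\begin{cases}(h/\eta)^2e^{-E/h},&h\le E,\\ (h/E)^{1/\alpha}\min\{\alpha,\,1+\log(h/E)\}^4,&h>E,\end{cases}$$
$$L(t)=\alpha+\log_+\!\Big(\frac k\ell\Big(\frac t{\alpha^4}\Big)^{\alpha}\Big),\qquad L=L(\min\{z,\alpha^4\}),\qquad A=\frac{kz}{\alpha^2L}.$$
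If moreover $3/2\le\alpha\le\log k$ and $h\le E$, put
$$U=\alpha K\Big(\frac{\ell}{h\varepsilon}\Big)^{1/\alpha},\qquad B=\frac U{\log^{1/\alpha}(e+U/A)}.$$
Otherwise put $B=0$. Finally let $R=V+A+B$.

**Theorem 1.** There are absolute constants $c,C>0$ such that, for all $k\ge3$, real $\alpha>1$, $0<\varepsilon<1/2$ and $0<\delta\le1/3$,
$$cR\le S_\alpha(k,\varepsilon,\delta)\le CR .$$

The term $V$ is the cost of sampling noise, and $A$ is the cost of bias. The term $B$ matters when the unavoidable bias uses up almost all of the allowed error.

Theorem 1 strengthens the main theorem of [AK]. The constants no longer depend on $\varepsilon$, the alphabet need not be large, the confidence is arbitrary, and the rate is explicit. Both bounds hold at the same $\varepsilon$. This matters because, through the factor $e^{-E/h}$, halving $\varepsilon$ can change $S$ by a power of $k$.

**Corollary 2.**

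(a) Uniformly over $1\le\alpha<3/2$,
$$S\asymp\frac k{\varepsilon^{1/\alpha}\log(e+k/\ell)}+\frac{K\ell}{\varepsilon^2}\min\{1/\beta,\log k\}^2 .$$

(b) For each fixed noninteger $\alpha>1$, $S=\Theta_\alpha\big(k/(\varepsilon^{1/\alpha}\log k)+K\ell/\varepsilon^2\big)$.

(c) For half-integers $\frac32\le\alpha\le\frac12\sqrt{\log k}$, $e^{-\alpha}\le\varepsilon\le\alpha^{-2}$ and $\delta=1/3$,
$$S\asymp \frac{k\log^4(1/\varepsilon)}{\alpha^2\log k}.$$

(d) For $\varepsilon^{-1}\log k<\alpha\le\infty$, $S\asymp k(\ell+\log k)/\varepsilon^2$.

*Proof.* In (a), $z\asymp\varepsilon^{-1/\alpha}$. In (b), $z\asymp_\alpha\varepsilon^{-1/\alpha}$ and $B=O_\alpha(V)$. Also $L\asymp_\alpha\log k$ unless $\ell\ge k^{1/\alpha}$, in which case $A=O_\alpha(V)$. In (c), $z\asymp\log^4(1/\varepsilon)$, $L\asymp\log k$, and $V+B=O(ke^{-\sqrt{\log k}})$. In (d), $K\asymp k$, $B=0$ and $A\le k\le V$. The endpoints $\alpha=1,\infty$ follow because, for fixed $k$, $H_\alpha$ converges uniformly on the simplex. ∎

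The regime in (c) appears in none of the formulas of §1.1. By (a), the Shannon lower bound of [HO] is not always tight. For constant $\varepsilon$ and $\ell=k/\log^3k$, the complexity is $k/\log\log k$ rather than $k/\log k$.

### 1.3 Methods and conventions

The upper bound uses a new estimator that does not classify symbols as rare or frequent. Its mean is an entire function whose bias is given exactly by a Stieltjes integral, a version of the classical Hermite remainder formula.

Several ideas are borrowed. Gamma-ratio statistics and product priors with one unmatched moment come from [AK]. Lemma 3 adapts the self-bounding argument of [Sk] to real orders, and the hidden spike of §4.1 follows [AK, Sk]. Moment matching follows [JVHW, WY], and padding with a uniform part follows [W1].

Unnumbered $c,C$ are positive absolute constants that may change between occurrences, and $\asymp$ hides absolute constants. Powers of $\alpha$, and the factor $e^E\le e^\beta$, are absorbed into $C^\alpha$. For noninteger $\alpha$ put $s=\min\{\gamma,\bar\gamma\}$. Then
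$$h\le\frac{\sin\pi\gamma}\pi\le\min\{s,4h/\pi\},\qquad s\le2h .$$
Notation introduced in §§2–3 is not carried into §4.

## 2. Tools for the upper bound

Throughout §§2–3, $n\ge C_*(V+A)$, where $C_*$ is a large constant chosen last. Put $\lambda_i=np_i$. We use independent counts $N_i\sim\mathrm{Poi}(\lambda_i)$ and $N_i'\sim\mathrm{Poi}(4\lambda_i)$. They can be simulated from $\lceil10n\rceil$ samples, except with probability $e^{-n}\le\delta/4$.

Put $\theta=n/k$, $P=\sum_i\lambda_i^\alpha$ and $P_*=k\theta^\alpha=(n/K)^\alpha$. The power mean inequality gives
$$P\ge P_*,\qquad\sum_i\lambda_i^j\le\theta^{j-\alpha}P\quad(0\le j\le\alpha).\tag{1}$$
It suffices to find $\hat P$ such that $\log(\hat P/P)$ lies in a known interval of length $E$ with probability at least $1-3\delta/4$.

If $\alpha\varepsilon>\log k$, then $\alpha>2$ and $V\asymp k(\ell+\log k)/\varepsilon^2$. Chernoff and union bounds give $|N_i-\lambda_i|\le\frac\varepsilon{10}(\lambda_i+\theta)$ for all $i$ with the required probability. Then $\|N-\lambda\|_\alpha\le\frac\varepsilon5\|\lambda\|_\alpha$, so $\hat P=\sum N_i^\alpha$ works. From now on assume $\alpha\varepsilon\le\log k$, which gives
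$$V\ge K(\ell/\varepsilon^2+\alpha/\varepsilon).\tag{2}$$

### 2.1 Gamma-ratio statistics

For an integer $r\in[m,m+2]$ define
$$\psi_r(j)=\mathbf 1\{j\ge r\}\frac{j!}{\Gamma(j+1-\alpha)},\qquad \phi_r(\lambda)=\mathbb E\,\psi_r(\mathrm{Poi}(\lambda))=e^{-\lambda}\sum_{j\ge r}\frac{\lambda^j}{\Gamma(j+1-\alpha)} .$$
For $r>\alpha$, $\phi_r(\lambda)/\lambda^\alpha$ is the distribution function of a Gamma variable of shape $r-\alpha$.

**Lemma 3.** Let $Z=\sum_i\psi_r(N_i)$, $0<t\le1$, and $\Lambda=C(\ell/t^2+\alpha/t)$ with $C$ large enough. With probability at least $1-\delta/4$,
$$e^{-\alpha t}\mathbb EZ-t\Lambda^\alpha\le Z\le e^{\alpha t}\mathbb EZ+t\Lambda^\alpha .$$

*Proof.* We use the following case of [BLM, Theorem 1]. Let $W\ge0$ be a function of finitely many independent variables, and let $W_i$ not depend on the $i$th one. If $0\le W-W_i\le1$ and $\sum_i(W-W_i)\le6W$, then, with $w=\mathbb EW$,
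$$\log\mathbb Ee^{u(W-w)}\le\frac{3wu^2}{1-3u}\quad(0\le u<\tfrac13),\qquad\Pr(W\le w-u)\le e^{-u^2/(12w)}\quad(u>0).\tag{3}$$

Log-convexity of $\Gamma$ gives $\psi_r(j)\le j^\alpha$. Also $\psi_r(j-1)=(1-\alpha/j)\psi_r(j)$ for $j>r$, and $r\le3\alpha$. So deleting one occurrence of symbol $i$ lowers $Z$ by some $D_i\ge0$ with $N_iD_i\le3\alpha\psi_r(N_i)$.

Put $Y=(Z+(6\alpha)^\alpha)^{1/\alpha}$. Then $D_i\le3\alpha Y^\beta\le Y^\alpha/2$, so the deletion lowers $Y$ by at most $2D_i/(\alpha Y^\beta)\le6$. Summed over all observations, these decrements total at most $6Y$. Thus $W=Y/6$ satisfies (3) when the $N_i$ are sums of independent Bernoulli variables. The Poisson case follows by passing to the limit; the means converge because $W\le\alpha+\sum N_i$.

Apply $W^\alpha\le(\alpha/(eu))^\alpha e^{uW}$ with $u=\alpha/(w+3\alpha)$. By (3), $(\mathbb EW^\alpha)^{1/\alpha}\le w+3\alpha$. With Jensen's inequality this gives $|\mathbb EY-\mu|\le18\alpha$, where $\mu=(\mathbb EZ)^{1/\alpha}$. By (3) again, with probability at least $1-\delta/4$,
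$$|Z^{1/\alpha}-\mu|\le C(\sqrt{\ell\mu}+\ell+\alpha)\le\tfrac t2\max\{\mu,\Lambda/4\}.$$
If $\mu\ge\Lambda/4$, then $Z/\mu^\alpha\in[e^{-\alpha t},e^{\alpha t}]$. Otherwise $|Z-\mu^\alpha|\le\alpha(\Lambda/2)^\beta t\Lambda/8\le t\Lambda^\alpha$. ∎

For integer $\alpha$, take $r=\alpha$ and $t=\varepsilon/8$. Then $\mathbb EZ=P$, and (2) gives $\Lambda^\alpha\le e^{-\alpha}P$. So $\hat P=Z$ works. From now on $\alpha$ is not an integer.

### 2.2 Entire approximations of $\lambda^\alpha$

Let $\Omega$ be entire, real on $\mathbb R$, and nonzero on $(-\infty,0)$, with $\int_0^\infty\frac{t^\alpha\,dt}{(1+t)|\Omega(-t)|}<\infty$. Off the negative axis define
$$\mathcal E_\Omega(\lambda)=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{t^\alpha}{t+\lambda}\,\frac{\Omega(\lambda)}{\Omega(-t)}\,dt .$$
Euler's integral gives $\mathcal E_{\lambda^{m+1}}=-\lambda^\alpha$. Hence
$$\lambda^\alpha+\mathcal E_\Omega(\lambda)=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{t^\alpha}{t+\lambda}\Big(\frac{\Omega(\lambda)}{\Omega(-t)}-\frac{\lambda^{m+1}}{(-t)^{m+1}}\Big)dt.\tag{4}$$
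The integrand is entire in $\lambda$. By the maximum principle it is dominated on compact sets by an integrable function of $t$. So $\lambda^\alpha+\mathcal E_\Omega$ is entire.

The standard integral and series for the incomplete Gamma function [DLMF, 8.6.4 and 8.7.1] give
$$\phi_r=\lambda^\alpha+\mathcal E_{\lambda^re^{-\lambda}}\qquad(r=m,\ m+1).\tag{5}$$
Write $\langle\cdot\rangle_\varrho$ for the average over the circle $|\lambda|=\varrho$. By Cauchy–Schwarz,
$$\big\langle|t+\lambda|^{-1}\big\rangle_\varrho\le|t^2-\varrho^2|^{-1/2}.\tag{6}$$

Put $D=\alpha+c_1L$, where $c_1$ is a small constant.

**Lemma 4.** Let $f$ be entire and real on $\mathbb R$, and put $g(j)=4^{-j}(e^{4\lambda}f)^{(j)}(0)$. Then $\mathbb Eg(N_i')=f(\lambda_i)$. Suppose that $0<a\le C\alpha$ and
$$\langle|e^{4\lambda}f|\rangle_\varrho\le H\varrho^\alpha e^{3\varrho+4\sqrt{D\varrho}}\qquad(\varrho\ge a).$$
Then
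$$|g(j)|\le H\,4^{-j}j!\,\varrho^{\alpha-j}e^{3\varrho+4\sqrt{D\varrho}}\quad(\varrho\ge a),\qquad\sup_j|g(j)|\le H\alpha^\alpha e^{CD}.$$

*Proof.* The mean follows from Taylor's series, and the first bound from Cauchy's formula. For the second, use $4\sqrt{D\varrho}\le\varrho/4+16D$ and $\varrho^\alpha\le(4\alpha)^\alpha e^{\varrho/4}$. Take $\varrho=a+j/4$ and note that $j!\,j^{-j}e^{7j/8}\le C$. ∎

Our basic kernel is
$$\mathcal K_+(\lambda)=e^{-2\lambda}\Big(\frac{\sin\sqrt{D\lambda}}{\sqrt{D\lambda}}\Big)^2=e^{-2\lambda}\prod_{j\ge1}\Big(1-\frac{D\lambda}{\pi^2j^2}\Big)^2 .$$

## 3. The upper bound for noninteger orders

### 3.1 Absolute approximation: $\alpha<3/2$ or $h\ge e^\alpha E$

Here $E\le1$, $h\ge E/2$ and $z\asymp\alpha^4(h/E)^{1/\alpha}$. Thus $n\ge C_*A$ gives
$$\theta\ge1/L,\qquad EP\ge kh\,(cC_*\alpha^2/L)^\alpha.\tag{7}$$
Let $r=m$ if $\gamma L\le2$, and $r=m+1$ otherwise. Let $g$ be the statistic of Lemma 4 for $f=\lambda^\alpha+\mathcal E_{\mathcal K_+}-\phi_r$. Put $Z=\sum\psi_r(N_i)$ and $\hat P=Z+\sum g(N_i')$.

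**Bias.** We have $0\le\mathcal K_+\le1$ on $[0,\infty)$ and $\mathcal K_+(-t)\ge ce^{\sqrt{Dt}}$. Hence
$$|\mathbb E\hat P-P|\le Ckh\int_0^\infty t^{\alpha-1}e^{-\sqrt{Dt}}dt\le kh(C\alpha^2/D)^\alpha .$$

**Noise of $g$.** By (5), $f=\mathcal E_{\mathcal K_+}-\mathcal E_{\lambda^me^{-\lambda}}$ when $r=m$. When $r=m+1$ there is an extra term $\lambda^me^{-\lambda}/\Gamma(\bar\gamma)$, and then $1/\Gamma(\bar\gamma)\le2\bar\gamma\le hL$. Using (6) and $t^\alpha/\mathcal K_+(-t)\le\alpha^\alpha e^{-t}$, we see that Lemma 4 applies with $a=\alpha$ and $H=ChL$.

Use Hoeffding's inequality, or the trivial bound if $\ell>k$. With probability at least $1-\delta/4$, the sum $\sum g(N_i')$ deviates from its mean by at most
$$Ck\min\{1,\sqrt{\ell/k}\}\sup|g|\le kh(C\alpha)^\alpha Le^{Cc_1L-L/2}\le kh(C\alpha^2/L)^\alpha,$$
provided $c_1$ is small. By (7), this and the bias are each at most $EP/100$.

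It remains to bound the noise of $Z$ by $EP/100$, since then $|\log(\hat P/P)|\le E/2$.

**Noise of $Z$ when $\beta\log k\ge1/2$.** We have $\phi_{m+1}\le\lambda^\alpha$ and $\phi_m\le\lambda^\alpha+\lambda^m$. If $r=m$, then $\theta^{-\gamma}\le L^{2/L}\le3$. So (1) gives $\mathbb EZ\le4P$ in both cases. Apply Lemma 3 with $t=E/(1000\alpha)$. Since $\alpha/\beta\le3\log k$, we have $\Lambda\le CV/K\le n/K$, and the bound follows.

**Noise of $Z$ when $\beta\log k<1/2$.** Now $\alpha<3/2$, $r=1$ and $P\ge n^\alpha/2$. In $\hat P$, replace $Z$ by $Z-n^\beta\sum_i(N_i-\lambda_i)$. This is observable, because $\sum\lambda_i=n$, and it has the same mean. Symbols with $p_i=0$ can be ignored. Write
$$\psi_1(N_i)=\lambda_i^\alpha+\alpha\lambda_i^\beta(N_i-\lambda_i)+X_i,\qquad I_i=N_i\log(N_i/\lambda_i)-N_i+\lambda_i .$$
Log-convexity of $\Gamma$ gives $0\le j^\alpha-\psi_1(j)\le\beta j^\beta$. Comparing the second derivatives of $u^\alpha$ and $u\log u$ then gives
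$$|X_i|\le2\beta\max\{N_i,n\}^\beta(1+I_i).$$

Chernoff's bound gives $\Pr(I_i>u)\le2e^{-u}$. If $N_i>2n$, then $I_i\ge N_i/6\ge n/3$. So the events $N_i>2n$ have total probability at most $2ke^{-n/3}\le\delta/12$, and they contribute at most $C\beta ke^{-n/6}\le C\beta$ to $\sum\mathbb E|X_i|$. Apply Bernstein's inequality to the subexponential variables $X_i\mathbf 1\{N_i\le2n\}$. With probability at least $1-\delta/6$,
$$\Big|\sum_i(X_i-\mathbb EX_i)\Big|\le C\beta n^\beta(\sqrt{k\ell}+\ell).$$

The linear part is $\beta n^\beta\sum x_i(N_i-\lambda_i)$, where $|x_i|=|\alpha p_i^\beta-1|/\beta\le\log(e/p_i)$. For $|u|\le u_0=1/(4\log k)$,
$$\log\mathbb Ee^{u\sum x_i(N_i-\lambda_i)}\le nu^2\sum_ip_ix_i^2e^{u_0|x_i|}\le Cnu^2u_0^{-2}\sum_ip_i^{1-2u_0}\le Cnu^2\log^2k .$$
So, with probability at least $1-\delta/12$, the linear part is at most $C\beta n^\beta(\sqrt{n\ell}+\ell)\log k$ in absolute value.

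We have $n\ge C_*\ell\varepsilon^{-2}\log^2k$ and $\sqrt{k\ell}\le C(k/L+\ell)$. Also $\varepsilon n\ge cC_*k/L$: use $n\ge C_*A$ if $\varepsilon\ge1/k$, and $n\ge C_*/\varepsilon^2$ otherwise. Hence the two deviations total at most $EP/100$.

### 3.2 Relative approximation: the estimator

For the rest of §3 assume $\alpha\ge3/2$ and $h<e^\alpha E$. Then $\varepsilon\le\eta$, $\beta\ge\alpha/3$ and $z\le e\alpha^4$. Put $x=n/(\alpha K)$, so that $P_*=(\alpha x)^\alpha$. By (2),
$$x\ge C_*\max\{1,\ell/(\alpha\eta^2)\}.\tag{8}$$
From $n\ge A$ we get $L\le\alpha+\alpha\log(xL/\alpha)$, and hence $L\le4\alpha\log x$. The constants in the factors $e^{CD}$ below do not depend on $c_1$. So for small $c_1$, all these factors satisfy
$$\ell\,\alpha^\alpha e^{CD}\le(Cx^{-1/6})^\alpha\eta^2P_*.\tag{9}$$

**A two-sided kernel.** Let $0<a\le\min\{\theta/2,C\alpha\}$ be a cutoff, specified later. Put $d=\lceil m/2\rceil$, so that $\alpha/3\le d\le m$ and $2d\le m+1$. Define
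$$\mathcal K_-(\lambda)=\prod_{j=1}^d\Big(1-\frac a{\lambda\sin^2\frac{j\pi}{d+1}}\Big),\quad\mathcal K=\mathcal K_+\mathcal K_-,\quad y=\frac{D\lambda}{\pi^2},\quad w=\frac{(d+1)^2a}{\pi^2\lambda}.$$
The product $\hat z=yw\asymp\alpha^2Da$ does not depend on $\lambda$. We use three facts.

- **(K1)** For $\lambda\ge a$: $\ 0\le\mathcal K(\lambda)\le e^{-2\lambda}/((1+y)(1+w))$.
- **(K2)** For $\lambda,\tau>0$: $\ \prod_{j\le d}(1+\frac{y\tau}{j^2})(1+\frac w{\tau j^2})\le\mathcal K(-\lambda\tau)\le e^{C(y\tau+w/\tau)}$.
- **(K3)** For complex $\lambda\neq0$: $\ |\mathcal K_-(\lambda)|\le4^d(1+a/|\lambda|)^d$.

The last two follow from the product formulas, using $\prod_j\sin^2\frac{j\pi}{d+1}=(d+1)^24^{-d}$ for (K3). For (K1), put $a/\lambda=\sin^2\varphi$. Then $\mathcal K_-$ is the Fejér kernel $\sin^2((d+1)\varphi)/((d+1)^2\sin^2\varphi)$, and
$$1/\mathcal K_-=\sin^2\varphi\sum_{j=0}^d\csc^2\Big(\varphi+\frac{j\pi}{d+1}\Big)\ge1+w,$$
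because some argument with $j\ne0$ is within $\pi/(d+1)$ of $\pi\mathbb Z$. The identity $\csc^2u=\sum_{j\in\mathbb Z}(u-j\pi)^{-2}$ handles $\mathcal K_+$ in the same way.

Let $\tau$ be a random variable with density $\frac{\sin\pi\gamma}\pi\frac{\tau^{\gamma-1}}{1+\tau}$ on $(0,\infty)$. Replacing $\tau$ by $1/\tau$ exchanges $\gamma$ and $\bar\gamma$. Partial fractions and direct integration give, for $u>0$,
$$\mathbb E\frac{u\tau}{1+u\tau}=\frac{u^{\bar\gamma}-u}{1-u}\quad(=\gamma\text{ at }u=1),\qquad\mathbb E\min\{1,u\tau\}\le\frac{u^{\bar\gamma}}{1-s}.\tag{10}$$
Put $G(\lambda)=\mathbb E[1/\mathcal K(-\lambda\tau)]\in[0,1]$. Use $\tau^\gamma\le1+\tau$ and (K2), and substitute $u=\max\{y\tau,w/\tau\}$. For all $\lambda>0$ and integers $1\le J\le d$, this gives
$$G(\lambda)\le3h\int_{\sqrt{\hat z}}^\infty(1+u/J^2)^{-J}\,\frac{du}u.\tag{11}$$

**The estimator.** Let $\omega\in(0,1]$, $\chi=1-\omega$ and $\Omega=\lambda^{m+1}\mathcal K$. Define $M=(\lambda^\alpha+\mathcal E_\Omega)(\omega+\chi\mathcal K)$. For $\lambda>0$,
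$$M(\lambda)=\lambda^\alpha(1-\mathcal KG)(\omega+\chi\mathcal K).$$
By (4), $\lambda^\alpha+\mathcal E_\Omega$ vanishes at zero to order at least $m+1-d\ge d$. So $M$ is entire. Let $g$ be the statistic of Lemma 4 for $f=M-\omega\phi_{m+2}$, and set
$$\hat P=\omega\sum_i\psi_{m+2}(N_i)+\sum_ig(N_i'),\qquad\text{so that}\qquad\mathbb E\hat P=\sum_iM(\lambda_i).$$

Both of our parameter choices will satisfy $\chi\le\eta$ and $G\le8\eta$. For $0<\lambda<a$, (K2) and (10) also give $G\le2w^{-\bar\gamma}\le C(\lambda/a)^{\bar\gamma}$. By (K3), $d\le\alpha$ and $2d\le\alpha+\bar\gamma$,
$$|M-\omega\lambda^\alpha|=\lambda^\alpha\,|\chi\mathcal K-\omega\mathcal KG-\chi\mathcal K^2G|\le\eta(Ca)^\alpha\qquad(0<\lambda<a).$$
This bound extends to $\lambda=0$ by continuity.

For $\lambda\ge a$ put $\rho=M/\lambda^\alpha$ and $\xi=1-\sqrt{\mathcal K}$. For $\lambda<a$ put $\rho=\omega$ and $\xi=1$. The function $\Pi=\phi_{m+2}/\lambda^\alpha$ is a Gamma distribution function of shape greater than one. With (K1), this gives
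$$0\le\Pi\le1-e^{-\lambda}\le\xi.\tag{12}$$

Take $t=\varepsilon/100$, so that $\alpha t\le E/64$, and put $\rho^\pm=\rho+\omega\Pi(e^{\pm\alpha t}-1)$. By Lemma 3 and (2), with probability at least $1-\delta/4$,
$$\sum_i\lambda_i^\alpha\rho^-(\lambda_i)-\mathrm{Err}\le\hat P\le\sum_i\lambda_i^\alpha\rho^+(\lambda_i)+\mathrm{Err},\tag{13}$$
where
$$\mathrm{Err}=\eta(Ca/\theta)^\alpha P_*+\eta(C/C_*)^\alpha P_*+\Big|\sum_i\big(g(N_i')-f(\lambda_i)\big)\Big|.$$

**Lemma 5.** We have $\sup|g|\le\alpha^\alpha e^{CD}$ and $\sum_i\mathbb Eg(N_i')^2\le\alpha^\alpha e^{CD}P$. If $a\le1/D$, then
$$\sum_i\mathbb Eg(N_i')^2\le(C\alpha)^\alpha P+\alpha^\alpha e^{CD}\sum_i\lambda_i^\alpha\min\{1,\lambda_i\}.$$

*Proof.* By (5),
$$f=\omega\mathcal E_\Omega+\chi\mathcal K(\lambda^\alpha+\mathcal E_\Omega)-\omega\mathcal E_{\lambda^{m+1}e^{-\lambda}}+\omega\lambda^{m+1}e^{-\lambda}/\Gamma(1+\bar\gamma).$$
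Use (6), (K3), $\mathcal K(-u)\ge1$ and $h\int_0^\infty u^{\gamma-1}|u^2-1|^{-1/2}du\le C$. These show that Lemma 4 applies with $H=C^\alpha$, which bounds $\sup|g|$.

We now use $\Pr(N_i'\ge j)\le(4\lambda_i)^j/j!$. For $j\le m$, take $\varrho=a$ in Lemma 4. By (1),
$$\sum_ig(j)^2\Pr(N_i'=j)\le C^\alpha e^{8\sqrt{Da}}j!\,a^{2(\alpha-j)}\theta^{j-\alpha}P\le(C\alpha)^\alpha e^{8\sqrt{Da}}P .$$
Larger counts satisfy
$$\Pr(N_i'\ge m+1)\le(C\lambda_i/\alpha)^\alpha,\qquad\Pr(N_i'\ge m+2)\le(C\lambda_i/\alpha)^\alpha\min\{1,\lambda_i\}.$$
The first of these inequalities completes the general bound.

If $a\le1/D$, use the second one instead, and treat $j=m+1$ with $\varrho=1/D$. That count contributes at most
$$(C\alpha)^\alpha D^{2\bar\gamma}\lambda_i^{m+1}e^{-4\lambda_i}\le(C\alpha)^\alpha\lambda_i^\alpha\big(1+D^2\min\{1,\lambda_i\}\big)$$
for symbol $i$. ∎

### 3.3 The case $C_*R>k/(\alpha^2L)$

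Take $n=C_*\big(V+k\max\{z,1\}/(\alpha^2L)\big)$, which is $O(R)$. Take $\omega=1$, and choose $a$ so that $\hat z=C_1\max\{z,1\}$, for a large constant $C_1$. Then $a\le C\alpha$ and $a/\theta\le C/(c_1C_*)$.

In (11) take $J=\min\{d,\lceil1+\log_+(h/E)\rceil\}$. It satisfies $J^4\le16\max\{z,1\}$ and $J\ge\frac14(1+\log_+(h/E))$. Therefore
$$G\le3h(16/C_1)^{J/2}\le\eta/100 .$$
It follows that $1-\eta/100\le\rho\le1$. Also $\rho\ge\Pi$ by (12), so $\rho^-\ge e^{-\alpha t}\rho$ and $\rho^+\le e^{\alpha t}\rho$.

Bernstein's inequality, Lemma 5 and (9) give $\mathrm{Err}\le e^{-\alpha}\eta P/100$ with probability at least $1-\delta/4$. By (13), $|\log(\hat P/P)|\le E/2$.

### 3.4 The case $C_*R\le k/(\alpha^2L)$

Here the bias may use up almost all of the allowed interval, so we need sharp bounds on $\rho$.

**Lemma 6.** There is an absolute constant $C_3$ with the following property. Suppose that $E\ge C_3h$, $0\le v\le\eta/4$, $\hat z\ge C_3ze^{v/h}$ and $\omega=e^{-E/4}$. Then there is $\Theta=\Theta(\alpha,\varepsilon)\ge1/2$ such that $\kappa_0:=\Theta e^{-E+v}\le\omega^2$ and, for all $\lambda\ge0$,
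$$\omega\xi+\kappa_0(1-\xi)\le\rho\le\Theta(1-\chi\xi/4).$$

*Proof.* It suffices to treat $\lambda\ge a$, since $(\rho,\xi)\to(\omega,1)$ as $\lambda\to\infty$. We use only (K2) and (K1) without its exponential factor. These are symmetric under $(y,w,\tau)\mapsto(w,y,1/\tau)$, so we may assume $s=\bar\gamma$. Note that $\eta/5\le\chi\le\eta$.

Put $T=s\log(\eta/s)$ and $\Theta=e^{-T+C_2s}$, with $C_2$ large. Then $1/2\le s^s\le\Theta\le(2e^{C_2})^s$. So $\kappa_0\le\omega^2$ once $C_3$ is large.

*Upper bound.* We have $-\log\rho\ge\mathcal KG+\chi(1-\mathcal K)$ and $1-\mathcal K\ge\xi$. It therefore suffices to prove
$$\mathcal KG+\tfrac\chi2(1-\mathcal K)\ge T-C_2s.\tag{14}$$
We may assume $T>C_2s$. Then $\eta/s>e^{C_2}$, which gives $T\le\chi/4$. If $\max\{y,w\}\ge1$, then $\mathcal K\le1/2$ and (14) follows.

Now let $y,w<1$, and put $G_0=\min\{T,s\log(1/y)\}$. Note that $G_0^2\le s^2\log^2(1/s)\le s$. By (K2), (10) and $\mathbb E\frac1{1+\tau}=s$,
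$$G\ge1-\mathbb E\min\{1,Cy\tau\}-\mathbb E\min\{1,C/\tau\}\ge1-y^s-Cs\ge G_0-Cs .$$
Since $G_0\le\chi/4$ and $1-\mathcal K\ge y/2$, the left side of (14) is at least $G_0+\eta y/40-Cs$. This is at least $T-Cs$, because $u/40-\log u\ge-C$ for $u=\eta y/s$. So (14) holds for large $C_2$.

*Lower bound.* Put $q=\sqrt{\mathcal K}=1-\xi$ and $F=1-G$. The case $q=0$ is trivial. Otherwise, expanding $\rho$ gives
$$\rho-\omega\xi-\kappa_0q=q^2(\Phi-\kappa_0),\qquad\Phi=F+(\omega-\kappa_0)\,\xi/q+\chi(1-q^2)G .$$
We must show $\Phi\ge\kappa_0$, so we may assume $F<\kappa_0$. Then $G\ge\chi$. Also $y<1$, since otherwise (K2) and (10) give $F\ge1-s\ge\omega^2$.

We have $\xi/q=\xi+\xi^2/q$ and $\omega-\kappa_0+\chi G\ge\omega\chi+\chi^2=\chi$. Moreover $\omega-\kappa_0\ge\kappa_0E/4$, and (K1) gives $\xi^2/q\ge0.08\log_+w$. As $E\ge C_3h$, it follows that
$$\Phi\ge F+\chi\xi+\kappa_0h\log_+w.\tag{15}$$

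Put $\bar w=\min\{w,1\}$. The functions $1/(1+y\tau)$ and $1/(1+\bar w/\tau)$ are monotone in opposite directions. By (K2) and Chebyshev's association inequality, $G\le(1-u_1)(1-u_2)$, where by (10)
$$u_1=\frac{y^s-y}{1-y}\ge(1-s)y^s,\qquad u_2=\frac{\bar w^{1-s}-\bar w}{1-\bar w}\ge\bar w^{1-s}-\bar w .$$
Since $1-u_1\ge G\ge\chi$, we get $F\ge u_1+\chi u_2$. Also $\xi\ge\bar w/4$ by (K1). The weighted AM–GM inequality now gives
$$F+\chi\xi\ge(1-s)y^s+\tfrac\chi4\bar w^{1-s}\ge(y\bar w)^h\Big(\frac\chi{4s}\Big)^s .$$

Finally $y\bar w=\hat z/\max\{w,1\}$, and for large $C_3$,
$$\hat z^h\Big(\frac\chi{4s}\Big)^s\ge C_3^{s/2}\Big(\frac s{2\eta}\Big)^{2s}e^{-E+v}\Big(\frac\eta{20s}\Big)^s\ge\kappa_0 .$$
So $F+\chi\xi\ge\kappa_0(1-h\log_+w)$, and (15) completes the proof. ∎

**Parameters.** Take $n=C_*R$. The case assumption gives $z\le1/C_*$ and $k^{1/\alpha}\ge C_*$. Hence $h\le E$ and $\alpha\le\log k$, so $B$ is given by its formula. Since $z\ge e^{-3E/h}$, we also get $E\ge C_3h$. For a small constant $c_2$, put
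$$a=c_2\theta\le1/D,\qquad\omega=e^{-E/4},\qquad v=\min\{\tfrac h2\log(n/A),\ \eta/4\}.$$
Then $\hat z/z\ge cc_1c_2\,n/A\ge C_3\sqrt{n/A}$, so Lemma 6 applies. Also, (11) with $J=1$ gives $G\le3h\log(1+z^{-1/2})\le8E$. Thus $G\le8\eta$, as promised.

**The margin.** By convexity, $\omega(e^{\alpha t}-1)\le\chi/16$. Lemma 6 and (12) then give
$$\rho^+\le\Theta(1-\eta\xi/40),\qquad\rho^-\ge\kappa_0+\xi(\omega e^{-\alpha t}-\kappa_0)\ge\kappa_0(1+\eta\xi/8).$$
Put $W=\sum_i\lambda_i^\alpha\xi(\lambda_i)$. We will show that, with probability at least $1-\delta/4$,
$$\mathrm{Err}\le e^{-\alpha}(vP+\eta W)/40.\tag{16}$$
Since $\Theta\ge\kappa_0\ge e^{-\alpha}$, (13) and (16) imply $\kappa_0e^{-v/2}\le\hat P/P\le\Theta e^{v/2}$. This interval has logarithmic length exactly $E$.

We first claim that
$$W\ge c^\alpha c_2P_*,\tag{17}$$
with $c$ independent of $c_2$. The symbols with $\lambda_i\ge\theta/2$ have total intensity at least $n/2$. So it suffices to show $\lambda^\beta\xi\ge c^\alpha c_2\theta^\beta$ for $\lambda\ge\theta/2$. We have $\xi\ge\frac14\min\{1,\max\{y,w\}\}$ and $w\ge a/(3\lambda)$. This settles the cases $\max\{y,w\}\ge1$ and $\beta\ge1$. If $1/2\le\beta<1$, use
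$$\max\{y,w\}\ge w^\beta\hat z^{\bar\gamma/2}\ge w^\beta z^h\ge e^{-3}w^\beta .$$

By (17) and $\alpha\ge3/2$, the first term of $\mathrm{Err}$ is at most $(Cc_2^{1/3})^\alpha\eta W$. Fix $c_2$ so that this is at most half the right side of (16). Then $P_*\le C^\alpha W$.

By Bernstein's inequality, Lemma 5, (12) and (9), with probability at least $1-\delta/4$ the other terms of $\mathrm{Err}$ total at most
$$\sqrt{\ell(C\alpha)^\alpha P}+(CC_*^{-1/12})^\alpha\eta W .$$
To bound the square root, we show that $v\eta x^\alpha\ge(cC_*)^\alpha\ell$. If $v=\eta/4$, this follows from (8). Otherwise,
$$v\eta x^\alpha\ge\frac\ell2\Big(\frac nU\Big)^\alpha\log\frac nA\ge\frac\ell2\,C_*^\alpha\,\frac{\log(e+B/A)}{\log(e+U/A)}\ge cC_*^\alpha\ell .$$
So the square root is at most $(C/C_*)^{\alpha/2}\sqrt{vP\cdot\eta W}$. For large $C_*$ this proves (16), and with it the upper bound of Theorem 1.

## 4. The lower bound

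Independent counts $\mathrm{Poi}(\lambda_i)$, listed in random order, form an i.i.d. sample from $\lambda/\|\lambda\|_1$ whose size is $\mathrm{Poi}(\|\lambda\|_1)$. We may therefore work with unnormalized intensities.

### 4.1 The term $V$

Consider the distributions $\big(\sin^2\varphi,\frac{\cos^2\varphi}{k-1},\dots,\frac{\cos^2\varphi}{k-1}\big)$ for $0\le\varphi\le\pi/2$. Two of them at angular distance $u$ have Hellinger affinity $\cos u$. Testing between them from $n$ samples with error $\delta$ requires $\cos^{2n}u\le4\delta(1-\delta)$. For $u\le1.2$, this gives $n\ge c\ell/u^2$.

Suppose the entropy changes by $H>1$ along an arc of length $\Phi$. Cut the arc into $\lceil H/(2\varepsilon)\rceil-1\ge H/(4\varepsilon)$ equal pieces. Along some piece the entropy changes by more than $2\varepsilon$. Hence $S\ge c\ell H^2/(\Phi\varepsilon)^2$, provided the pieces have length at most $1.2$. That condition holds in both of the following applications.

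- The arc from the uniform distribution to the point mass has $H=\log k$ and $\Phi=\arccos k^{-1/2}$. For $k\ge8$ it is cut at least once. Thus $S\ge c\ell\varepsilon^{-2}\log^2k$.
- If $K\ge2e^3$, use the arc $0\le\sin^2\varphi\le e^3/K$. The entropy falls from $\log(k-1)$ to at most $\log k-3\alpha/\beta$. Thus $S\ge cK\ell\varepsilon^{-2}(\alpha/\beta)^2$.

Together these give the first term of $V$.

For the second term, put $G=\min\{\alpha\varepsilon,\log k\}$. We may assume that $G$ exceeds a large constant, so that $K\ge\sqrt k$ is large. Give intensity $n/K$ to $M=\lfloor e^{G/4}\rfloor$ symbols, and intensity $n/k$ to the others. Under the alternative, a uniformly chosen one of the $M$ intensities is multiplied by $e^{4\varepsilon}$.

This multiplies $\sum\lambda_i^\alpha$ by at least $e^{4\alpha\varepsilon}/(M+1)\ge e^{3\alpha\varepsilon}$, and $\sum\lambda_i$ by at most $e^\varepsilon$. So the entropy falls by more than $2\varepsilon$. The $\chi^2$-divergence of the mixture from the null is
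$$\frac{\exp(n(e^{4\varepsilon}-1)^2/K)-1}M\le2e^{-G/8}\qquad\text{for }n=cKG/\varepsilon^2.$$
With probability close to one there are at least $n/4$ observations. Hence $S\ge n/4$, and altogether $S\ge cV$.

### 4.2 Interpolation measures

Write $[x]$ for the unit mass at $x$, and $\|\cdot\|$ for the total variation norm of a measure. Given an integer $d\ge1$, $0<y\le d^2/2$ and $0<u\le1/2$, put
$$x_0=y/d^2,\qquad x_j=x_0+(1-x_0)\sin^2\frac{j\pi}{2(d-1)}\quad(1\le j<d),\qquad x_*=ux_0 .$$
Let $l_j$ be the value at $x_*$ of the $j$th Lagrange basis polynomial for these $d$ nodes. For an exponent $\tau>0$ define
$$\sigma_\tau=\sum_jl_j(x_0/x_j)^\tau[x_j],\qquad\nu_\tau=[x_*]-u^\tau\sigma_\tau .$$

**Lemma 7.**

1. $\int x^{\tau+i}\,d\nu_\tau=0$ for all integers $0\le i<d$.
2. $\|\sigma_\tau\|\le\sum|l_j|\le Ce^{C\sqrt y}$. If $u=1/2$ and $\tau<1$, then $\nu_\tau(\mathbb R)\ge c\tau e^{-C\sqrt y}$.
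3. If $y\le1/2$, then $\|\sigma_\tau^-\|\le Cy$, $\int x\,d|\sigma_\tau|\le Cy$ and $|\sigma_\tau(\mathbb R)-1|\le C\tau$.

*Proof.* Part 1 is Lagrange interpolation of $x^i$.

Since $x_j-x_0\ge j^2/(2d^2)$, we have $1\le l_0\le\prod_{j\ge1}(1+2y/j^2)\le e^{\pi\sqrt{2y}}$. The barycentric weights of the Chebyshev extrema have equal magnitudes, except that they are halved at the two ends. So for $j\ge1$,
$$|l_j|\le2l_0\frac{x_0-x_*}{x_j-x_*}\le2l_0\frac{x_0}{x_j},\qquad\frac{x_0}{x_j}\le\frac{2y}{j^2}.$$
This gives the norm bound in part 2 and the first two bounds in part 3. For the third, $\sum l_j=1$ gives
$$|\sigma_\tau(\mathbb R)-1|\le\tau\sum_{j\ge1}|l_j|\log(x_j/x_0)\le C\tau\sum_{j\ge1}(x_0/x_j)^{3/4}\le C\tau .$$

Finally, interpolate $x^{-\tau}=\frac{\sin\pi\tau}\pi\int_0^\infty\frac{t^{-\tau}}{t+x}dt$ under the integral sign. This gives
$$\nu_\tau(\mathbb R)=\frac{\sin\pi\tau}\pi\int_0^\infty\frac{(x_*/t)^\tau}{t+x_*}\prod_j\frac{x_j-x_*}{x_j+t}\,dt .$$
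For $t\le x_*=x_0/2$ the product is at least $\frac13e^{-\pi\sqrt{2y}}$. Without the product, that range contributes at least $\tau/2$. ∎

### 4.3 Two measures with nearly matching moments

Let $\alpha$ be noninteger. A small constant $c_5$, and then a large constant $C_7$, will be chosen last. By §4.1 we may assume
$$R':=\max\{A,c_5B\}\ge C_7V,\tag{18}$$
and we must show $S\ge cR'$. Assumption (18) forces $\alpha\varepsilon\le\log k$, since otherwise $B=0$ and $A\le k\le V$. So (2) holds. Put $\kappa=e^{-E}$.

We use a *low factor* $\nu^{\rm lo}$ with exponent $\gamma$ and $m$ nodes, and a *high factor* $\nu^{\rm hi}$ with exponent $\bar\gamma$ and $d$ nodes. Let $\tilde z$ be the product of the four parameters $y,u$ of the two factors. Put
$$d=\lceil20L(\tilde z)\rceil,\qquad b=d/20,\qquad a=b\tilde z/(md)^2 .$$
Then $ka\asymp\mathcal A(\tilde z)$, where $\mathcal A(t)=kt/(\alpha^2L(t))$.

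Let $\mu_1$ and $\mu_0$ be the images of the positive and negative parts of $\nu^{\rm lo}\otimes\nu^{\rm hi}$ under $(x,x')\mapsto\lambda=b\,x_*^{\rm lo}x'/x$. We have $a/\lambda\le x\le1$ and $\lambda/b\le x'\le1$, so both measures live on $[a,b]$. Moreover,
$$\int\lambda^{j-\alpha}d(\mu_1-\mu_0)=(bx_*^{\rm lo})^{j-\alpha}\int x^{\alpha-j}d\nu^{\rm lo}\int x^{j-\alpha}d\nu^{\rm hi}.\tag{19}$$
By Lemma 7(1) this vanishes for $1\le j\le d$, apart from one deliberate exception in Case II below.

We choose the parameters, together with numbers $\Delta>0$ and $0<\zeta\le1$, so that the following hold with constants independent of $c_5$ and $C_7$.

- **(M1)** $\kappa\|\mu_1\|-\|\mu_0\|\ge c^\alpha\Delta$ and $\|\mu_i\|\le C^\alpha$.
- **(M2)** $\int\big((a/\lambda)^\alpha+(\lambda/b)^\alpha\big)d(\mu_0+\mu_1)\le C_6^\alpha\zeta$ and $a/b\le C\zeta^4$.
- **(M3)** The number $\eta'=\Delta/\zeta$ satisfies $\eta\le\eta'\le C$ and $ka(\eta'/\eta)^{1/\alpha}\asymp R'$.

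**Case I: $h>C_4E$, for a large constant $C_4$.** Here $B=0$. In both factors take $u=1/2$ and $y=\min\{c\log^2(h/E),m^2/2\}$, with $c$ small. Put $\Delta=h$ and $\zeta=1$. By Lemma 7(2),
$$\kappa\|\mu_1\|-\|\mu_0\|\ge che^{-C\sqrt y}-CEe^{C\sqrt y}\ge c^\alpha h .$$
The last step uses $e^{C\sqrt y}\le(h/E)^{1/3}$ and $\sqrt y\le\alpha$. The other bounds in (M1) and (M2) follow from $\sqrt y\le\alpha$. Finally $\tilde z=y^2/4\asymp\min\{z,\alpha^4\}$ and $\tilde z(h/E)^{1/\alpha}\asymp z$, which gives (M3).

**Case II: $h\le C_4E$.** Here $s\le C\eta$. Call the factor with exponent $s$ *active*, choosing the high factor if $\gamma=1/2$. For a parameter $v\ge0$ put
$$\Delta=s+v,\qquad\zeta=c_3\Delta/\eta .$$
For the active factor take $y=\zeta$ and $u=\exp(-E/s-C_5+v/(4s))$, and use the measure $(1-v)\nu_s+v\nu_{s+1}$. For the other factor take $y=1/2$ and $u=(\zeta\kappa)^{1/(1-s)}$, and use $\nu_{1-s}$. The constant $C_5$ is large, and then $c_3$ is small.

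*Choice of $v$.* We have $1/s+1/(1-s)=1/h$ and $s^s\asymp1$. Hence the continuous function $\tilde z(v)$ satisfies $\tilde z(0)\asymp z\le C$ and $\tilde z(v)\ge\tilde z(0)e^{v/(4s)}$. Since $L(t\tilde z)\le(1+\log t)L(\tilde z)$ for $t\ge1$, it follows that
$$\mathcal A(\tilde z(0))\asymp A,\qquad\mathcal A(\tilde z(v))\ge cAe^{v/(8s)} .$$
Take $v=0$ if $\mathcal A(\tilde z(0))\ge c_5B$. Otherwise choose $v>0$ with $\mathcal A(\tilde z(v))=c_5B$. This gives (M3).

If $v>0$, then $\alpha\ge3/2$, $B\ge cC_7V$ and $v\le Ch\log(e+U/A)$. By (2) and the definition of $B$,
$$\frac{(cC_7)^\alpha\ell}{\alpha\varepsilon^2}\le\Big(\frac B{\alpha K}\Big)^\alpha\le\frac{C\ell}{v\varepsilon}.\tag{20}$$
Thus $v\le\varepsilon\le\eta$. So in either case $v\le\eta$ and $\zeta\le1/2$, and all parameters are admissible.

*Proof of (M1).* The norm bound follows from Lemma 7(2). The active factor equals $[x_*]-\varrho\sigma$, where
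$$\varrho=\kappa e^{-C_5s+v/4},\qquad\sigma=(1-v)\sigma_s+vu\sigma_{s+1},\qquad u\le e^{-C_5-3E/(4s)} .$$
By Lemma 7, $\|\sigma^-\|\le C\zeta$ and $1-C\Delta\le\sigma(\mathbb R)\le1+Cs-v/2$. So the positive and negative masses $p_1,n_1$ of this factor satisfy
$$\kappa p_1-n_1=\kappa-\varrho\sigma(\mathbb R)-(1-\kappa)\varrho\|\sigma^-\|\ge\kappa(\Delta/8-C\eta\zeta),$$
$$p_1-\kappa n_1=1-\varrho\sigma(\mathbb R)+(1-\kappa)n_1\le C\eta .$$
The other factor has positive mass $p_2\ge1$ and negative mass $n_2\le C\zeta\kappa$. For small $c_3$,
$$\kappa\|\mu_1\|-\|\mu_0\|=p_2(\kappa p_1-n_1)-n_2(p_1-\kappa n_1)\ge\kappa\Delta/10 .$$

*Proof of (M2).* By Lemma 7, each factor $\nu$ has $\|\nu\|\le C$ and $\int x\,d|\nu|\le C\zeta$. This gives the integral bound. Also $a/b\le\tilde z\le e^{-3E/(4s)}\le C(s/E)^4\le C\zeta^4$.

*The exception in (19).* If $v>0$, one moment fails to match. Its index $r\ge2$ is $m$ if the low factor is active, and $m+1$ otherwise. The measure $\mu_1$ has an atom of mass at least one at $\lambda_*=bx_*^{\rm hi}\le1$. Since $|\int x^sd\nu_{s+1}|\le Cx_*^s$, formula (19) gives
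$$\Big|\int\lambda^{r-\alpha}d(\mu_1-\mu_0)\Big|\le Cv\lambda_*^{r-\alpha}.\tag{21}$$

### 4.4 The priors

Put $w_0=a^\alpha/(C_6^\alpha\zeta)$. By (M2), the measure $w_0\lambda^{-\alpha}\mu_i(d\lambda)$ has mass at most one. Complete it to a probability law $\mathsf P_i$ by adding an atom at zero. The two laws have equal means.

Put $\theta=c_4a(\eta'/\eta)^{1/\alpha}$, with $c_4$ small, so that $k\theta\asymp R'$. Let $J=\lfloor\ell\rfloor$ and $k'=\lfloor k/(2J)\rfloor$. Under hypothesis $i$, a *block* consists of $k'$ independent intensities drawn from $\mathsf P_i$, together with $k'$ intensities equal to $\theta$.

We record some size estimates. Put $X=k^{1/\alpha}a/b$. The definition of $d$ gives $d/\alpha\le21(1+\log_+X+2\log(d/\alpha))$, and hence
$$d\le C\alpha(1+\log_+X).\tag{22}$$
If $\alpha\ge3/2$, then $\varepsilon\le\eta\le\eta'\le C$. So (2), (18) and (M3) give
$$Xb\ge cC_7(\ell/\eta'^2+\alpha).\tag{23}$$
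By (22) and (23), $X$ is large when $C_7$ is large. Moreover $k/\ell\ge X^\alpha/\ell\ge X^\beta/b$. Since $\beta\ge\alpha/3$, the quantity $C^\alpha bX^{-\beta}$ is as small as we wish, uniformly in $\alpha$.

If $\alpha<3/2$, then (18) directly gives $k/\ell\ge cC_7/\varepsilon$. In both cases $k'\asymp k/\ell$, and $k'$ is large.

### 4.5 One block is hard to test

Let $q_i(j)$ be the probability that a Poisson count with intensity drawn from $\mathsf P_i$ equals $j$. Let $D_l$ be the difference between the $l$th moments of $\mathsf P_1$ and $\mathsf P_0$. Expanding $e^{-\lambda}$ gives
$$q_1(j)-q_0(j)=\sum_{l\ge j}\frac{(-1)^{l-j}D_l}{j!\,(l-j)!}=e_j+e_j' .$$
Here $e_j$ is the term $l=r$, which is absent if $v=0$, and $e_j'$ collects the terms $l>d$. Put $q=q_0+q_1$. Distinguishing whether $|e_j'|\le q(j)$ gives
$$\sum_j\frac{(q_1(j)-q_0(j))^2}{q(j)}\le2\sum_j\frac{e_j^2}{q(j)}+2\sum_j|e_j'|.\tag{24}$$

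For $l>d$, (M2) gives $|D_l|\le(a/b)^\alpha b^l$. Hence
$$k'\sum_j|e_j'|\le k'(a/b)^\alpha\sum_{l>d}(2eb/l)^l\le e^{L(\tilde z)-d}\le e^{-19}.$$

Now suppose $v>0$. The atom at $\lambda_*$ gives $q(j)\ge w_0\lambda_*^{r-\alpha}/(e\,j!)$ for $j\le r$. Since $ka\asymp c_5B$, (20) gives $k'w_0\le(Cc_5\alpha)^\alpha/(v\varepsilon\zeta)$. By (21) and $v/\zeta\le C\eta\le C\alpha\varepsilon$,
$$k'\sum_j\frac{e_j^2}{q(j)}\le Ck'w_0v^2\lambda_*^{r-\alpha}\frac{2^r}{r!}\le(Cc_5)^\alpha\lambda_*^{r-\alpha}.$$

We claim that $\lambda_*^{r-\alpha}\le C^\alpha$. This is clear if $r=m+1$. If $r=m$, then
$$\lambda_*^{-s}=(40d)^s(\zeta\kappa)^{-s/(1-s)}\le C^\alpha d^s .$$
Put $x=B/(\alpha K)$. Since $B\ge V$, we have $x^\alpha\le\ell/(h\varepsilon)\le\alpha x/h$. Hence $X\le Cx\le C/h^2$. By (22), $d\le C\alpha\log(1/s)$, so $d^s\le C\alpha$. This proves the claim.

Choose $c_5$ small. Then $k'$ times the left side of (24) is at most $10^{-4}$. That left side dominates the squared Hellinger distance, which is subadditive over independent coordinates. So the two count laws of a block are within $0.01$ in total variation.

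### 4.6 One block separates the entropies

For a block, let $P=\sum\lambda^\alpha$ and $T=\sum\lambda$. Let $\bar P_i$ be the mean of $P$ under hypothesis $i$. Let $\bar T$ be the common mean of $T$, and put $t=T/\bar T-1$.

With $Q=k'w_0$, we have $\bar P_i=Q\big(\|\mu_i\|+(c_4C_6)^\alpha\Delta/\eta\big)$. For small $c_4$, (M1) and $1-\kappa\le\eta$ give
$$g:=\tfrac12(\kappa\bar P_1-\bar P_0)\ge c^\alpha\Delta Q .$$
Put $P_\circ=\frac12(\kappa\bar P_1+\bar P_0)$, and define the events
$$\mathcal G_0=\{P<P_\circ(1+\alpha t)\},\qquad\mathcal G_1=\{\kappa P>P_\circ(1+t)^\alpha\}.$$
We claim that $\mathcal G_i$ has probability at least $0.99$ under hypothesis $i$.

**Suppose $\alpha\ge3/2$.** It suffices that $|P-\bar P_i|<g/2$ and $|t|\le g/(4\alpha P_\circ)$. By (M1), $g/P_\circ\ge c^\alpha\min\{\Delta,\eta\}\ge c^\alpha\eta\zeta$. By (M2) and (23),
$$\frac{\operatorname{Var}P}{g^2}\le\frac{C^\alpha\zeta b^\alpha}{\Delta^2Q}\le\frac{C^\alpha\ell}{\eta'^2X^\alpha}\le C^\alpha bX^{-\beta}.$$
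Next, $K=(Xb/a)^\beta$ and $(a/b)^\beta\le(a/b)^{1/2}\le C\zeta^2$. With (18), these give
$$\operatorname{Var}t\le\frac b{k'\theta}\le\frac{Cb\varepsilon^2}K\le CbX^{-\beta}\eta^2\zeta^2 .$$
By Chebyshev's inequality the failure probability is at most $C^\alpha bX^{-\beta}$, which is small by §4.4.

**Suppose $\alpha<3/2$.** Now $v=0$, $\zeta\asymp1$, $\tilde z\asymp1$ and $\Delta\asymp\beta$. Hence
$$b\asymp1/a\asymp L\asymp\log k',\qquad\theta\asymp\varepsilon^{-1/\alpha}/L,\qquad g\ge c\beta k'L^{-3/2},\qquad P_\circ\le Ck'\theta^\alpha .$$
Also $\theta^\beta\le Ck'^{1/3}$, because $k'\ge1/\varepsilon$.

The ratio $\bar P_i/\bar T$ is a weighted mean of $\lambda^\beta$ over $[a,b]\cup\{\theta\}$. So $|\lambda^\beta-\bar P_i/\bar T|\le C\beta k'^{1/3}L$ on $[a,b]$. Therefore the centered variable $P-\bar P_i(1+t)$ has standard deviation at most $C\beta k'^{5/6}L^2$. The standard deviation of $t$ is at most $b/(\theta\sqrt{k'})$.

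Since $k'$ is large, with probability at least $0.99$ we have $|t|\le1/4$, and both $|P-\bar P_i(1+t)|$ and $P_\circ\beta|t|$ are at most $g/10$. For $|t|\le1/4$, both $1+\alpha t$ and $(1+t)^\alpha$ are within $2\beta|t|$ of $1+t$. The claim follows.

### 4.7 Combining the blocks

Condition the block prior on $\mathcal G_i$. The two count laws of a block remain within $0.03$ in total variation. Use $J$ independent blocks, and give intensity zero to any remaining symbols. By coupling block by block, the two error probabilities of any test sum to at least
$$0.9^J\ge\delta^{0.11}>2.5\,\delta .$$

Both events $\mathcal G_i$ are convex in $(P,t)$, so they also hold for the averages of $(P,t)$ over the blocks. In terms of these averages, the normalized distribution has
$$\sum_jp_j^\alpha=J^{-\beta}\bar T^{-\alpha}\frac P{(1+t)^\alpha}.$$
The last fraction is below $P_\circ$ under hypothesis 0, because $1+\alpha t\le(1+t)^\alpha$. It is above $e^EP_\circ$ under hypothesis 1. So the entropies lie strictly on opposite sides of a fixed interval of length $E/\beta=2\varepsilon$.

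The total intensity is at least $Jk'\theta\asymp R'$, and $R'\ge C_7\ell$. So there are at least $Jk'\theta/2$ observations, except with probability $\delta/10$. An $(\varepsilon,\delta)$-estimator using at most that many samples would give a test whose errors sum to at most $2.2\,\delta$, a contradiction.

Hence $S\ge cR'$. Together with §4.1, this completes the proof of Theorem 1. ∎
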